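\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\L}{\Lambda}
\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Eco}{\mathbb{E}^{\mathrm{co}}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Cyc}{\mathcal{C}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
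\newcommand{\sHom}{\operatorname{\underline{Hom}}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\smod}{\operatorname{\underline{mod}}}
\newcommand{\Gproj}{\operatorname{Gproj}}
\newcommand{\sGproj}{\operatorname{\underline{Gproj}}}

\begin{document}

\title[A short proof of the Honma--Usui theorem]{A short proof of the Honma--Usui theorem on Gorenstein-projective modules over a monomial algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\L$ be a monomial algebra over a field.
We give a short proof of the theorem of Honma and Usui that the stable category of Gorenstein-projective $\L$-modules is triangle equivalent to the stable module category of an explicit self-injective Nakayama algebra.
The equivalence is a tensor functor, and the combinatorics needed to construct it comes from one commutative diagram.
The same functor identifies the graded stable category with a product of derived categories of Dynkin type $\A$.
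We also correct the index set in the original product formulas.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Gorenstein-projective modules go back to Auslander and Bridger \cite{AB} and owe their name to Enochs and Jenda \cite{EJ}.
Over a finite dimensional algebra $\L$, their stable category $\sGproj\L$ is triangulated, and it agrees with the singularity category if $\L$ is Iwanaga-Gorenstein \cite{Bu}.

Ringel \cite{Ri} identified $\sGproj\L$ with the stable module category of a self-injective Nakayama algebra when $\L$ is a Nakayama algebra, and Kalck \cite{Ka} treated gentle algebras.
For an arbitrary monomial algebra, Chen, Shen and Zhou \cite{CSZ} classified the indecomposable objects of $\sGproj\L$ by perfect paths.
They determined the category when these paths do not overlap, and Lu and Zhu \cite{LZ} did so when $\L$ is $1$-Iwanaga-Gorenstein.

The general case is the main theorem of Honma and Usui \cite[Theorem 4.3]{HU}.
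Their proof, the only one known to us, compares infinite sequences of perfect paths in order to factor each perfect path into co-elementary ones.
It then constructs a tilting object in the graded stable category, computes the Auslander-Reiten translation there, and descends to $\sGproj\L$ by a covering.

In this paper we write the equivalence down directly.
The co-elementary paths carry a natural permutation, and we let $\Orb(\L)$ be its set of orbits.
Taking these paths as arrows turns each orbit $\omega$ into a cyclic quiver with $n_\omega$ vertices, and the paths that survive in $\L$ are those with at most $m_\omega$ arrows, for some $m_\omega\geq1$.
This defines a self-injective Nakayama algebra $\G=\prod_\omega\G_\omega$, which acts by left multiplication on a projective right $\L$-module $M$.
We show in Theorem \ref{thm:main} that $-\otimes_\G M$ gives the first of the triangle equivalences
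\[
\sGproj\L\ \cong\prod_{\omega\in\Orb(\L)}\smod\G_\omega\ \cong\prod_{\omega\in\Orb(\L)}\Db(\md K\A_{m_\omega})/\tau^{n_\omega}.
\]
The second is a known fact about Nakayama algebras.
The graded results \cite[Theorems 3.8 and 3.15]{HU} follow because $M$ is a graded bimodule; see Theorem \ref{thm:graded}.

Two things make the proof short.
First, a non-zero non-trivial path $p$ is perfect exactly when the \emph{cokernel} $e_{s(p)}\L/p\L$ is Gorenstein-projective.
Closure under extensions then replaces the comparison of path sequences.
Second, $-\otimes_\G M$ is exact and matches explicit bases of the stable Hom spaces.
The comparison of $\L$ with $\G$ therefore needs no grading, tilting theory, Auslander-Reiten theory or covering.
The only result on monomial algebras that it takes from elsewhere is the classification in \cite{CSZ}, which is also the starting point of \cite{HU}.
Co-elementary paths and the factorization into them are ideas of Honma and Usui, but no result of \cite{HU} is used.
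The idea of realizing the modules over a self-injective Nakayama algebra inside $\Gproj\L$, before passing to stable categories, is Ringel's \cite{Ri} in the Nakayama case.

Our statements differ from the original ones in one respect.
The products in \cite{HU} run over the underlying cycles of $\L$ up to rotation, and not over $\Orb(\L)$.
When the orbits multiply out to primitive, pairwise inequivalent cycles, the two formulations are identical.
This can fail, and Example \ref{ex:four} shows that the formulas of \cite[Theorems 3.8 and 4.3]{HU}, read literally, are not valid in general.
With the index set $\Orb(\L)$ they hold for every monomial algebra.

Section \ref{sec:pre} collects known material.
Section \ref{sec:paths} describes the perfect paths, and Section \ref{sec:main} constructs the equivalences.
Section \ref{sec:cycles}, which is not needed for the proofs, compares the two index sets.

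We work over an arbitrary field $K$.
Algebras are finite dimensional, and modules are finitely generated right modules.
Paths are composed from left to right, and a path written on a map denotes left multiplication by that path.
We write $\A_m$ for the quiver $1\to2\to\cdots\to m$.

\section{Preliminaries}\label{sec:pre}

\subsection{Gorenstein-projective modules}\label{sec:gp}

Let $\L$ be an algebra and put $(-)^*=\Hom_\L(-,\L)$.
A module $X$ is \emph{Gorenstein-projective} if it is a cocycle of an acyclic complex $P$ of projective modules with $P^*$ acyclic.
Equivalently, $X$ is reflexive and $\Ext^i(X,\L)=0=\Ext^i(X^*,\L)$ for all $i>0$.
The category $\Gproj\L$ of these modules is closed under extensions, direct summands and kernels of epimorphisms, and it is a Frobenius category whose projective objects are the projective modules; see \cite[Section 2]{CSZ}.
An exact functor between Frobenius categories that preserves projective objects induces a triangle functor between the stable categories \cite[Section I.2]{Ha}.

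Now let $\L$ be positively graded.
We mark the graded categories by a superscript $\Z$ and write $(i)$ for the degree shift.
By the second description above, a graded module lies in $\Gproj^\Z\L$ if and only if its underlying module lies in $\Gproj\L$.
For graded modules $X$ and $Y$ we have
\begin{equation}\label{eq:gradedhom}
\sHom_\L(X,Y)=\bigoplus_{i\in\Z}\sHom^\Z_\L(X,Y(i)),
\end{equation}
since $\Hom_\L(X,Y)$ is graded and $Y$ has a graded projective cover.
Finally, an indecomposable graded module stays indecomposable when the grading is forgotten, and the underlying module determines it up to isomorphism and shift \cite[Theorems 3.2 and 4.1]{GG}.

\subsection{Monomial algebras}

From now on $\L=KQ/I$ is a monomial algebra: $Q$ is a finite quiver and $I$ is an admissible ideal generated by paths.
A path $p$ has source $s(p)$, target $t(p)$ and length $l(p)$.
We write $p=0$ if $p\in I$; all other equalities of paths are meant in $Q$.
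The non-zero paths form a basis of $\L$.
If $p=uv$, we say that $p$ \emph{begins with} its \emph{left divisor} $u$ and \emph{ends with} its \emph{right divisor} $v$.

\begin{definition}[{\cite[Definitions 3.3 and 3.7]{CSZ}}]
Let $p$ and $q$ be non-zero non-trivial paths with $t(p)=s(q)$ and $pq=0$.
The pair $(p,q)$ is \emph{perfect} if
\begin{enumerate}
\item[(R)] every non-zero path $v$ with $s(v)=t(p)$ and $pv=0$ begins with $q$;
\item[(L)] every non-zero path $u$ with $t(u)=s(q)$ and $uq=0$ ends with $p$.
\end{enumerate}
A path $p_1$ is \emph{perfect} if there are perfect pairs $(p_1,p_2),(p_2,p_3),\dots,(p_n,p_1)$ for some $n\geq1$.
\end{definition}

The definition is symmetric under passing to $\L^{\mathrm{op}}$.
Each member of a perfect pair determines the other, so $\sigma(p_1)=p_2$ defines a permutation $\sigma$ of the finite set $\PP_\L$ of perfect paths.
For any path $p$, put
\[
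C(p)=C_\L(p)=e_{s(p)}\L/p\L .
\]
This module has as a basis the non-zero paths with source $s(p)$ that do not begin with $p$.
If $p$ is perfect, then (R) gives $p\L\cong C(\sigma(p))$ and the projective resolution
\begin{equation}\label{eq:res}
\cdots\xrightarrow{\ \sigma^2(p)\ }e_{t(\sigma(p))}\L\xrightarrow{\ \sigma(p)\ }e_{t(p)}\L\xrightarrow{\ p\ }e_{s(p)}\L\longrightarrow C(p)\longrightarrow0 .
\end{equation}

\begin{theorem}[{\cite[Theorem 4.1]{CSZ}}]\label{thm:csz}
The assignment $p\mapsto p\L$, and hence also $p\mapsto C(p)$, is a bijection from $\PP_\L$ to the set of isomorphism classes of indecomposable non-projective Gorenstein-projective $\L$-modules.
\end{theorem}

\subsection{Self-injective Nakayama algebras}\label{sec:nak}

For $n,m\geq1$, let $N(n,m)$ be the path algebra of the oriented cycle with $n$ vertices modulo all paths of length $m+1$.
It is monomial and self-injective.
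Every non-zero non-trivial path $w$ is perfect, with $l(w\,\sigma(w))=m+1$, and the modules $C(w)$ are the indecomposable non-projective modules; see \cite[Chapter V]{ASS}.

The next two known equivalences serve only to express our results through derived categories.
Let $\Rep_m$ be the category of finite dimensional representations of the line $\cdots\to0\to1\to\cdots$ on which all paths of length $m+1$ vanish.
It is the module category of the repetitive algebra of $K\A_m$, so Happel's theorem \cite[Theorem II.4.9]{Ha} gives a triangle equivalence
\begin{equation}\label{eq:happel}
\underline{\Rep}_m\cong\Db(\md K\A_m).
\end{equation}
There is also a triangle equivalence
\begin{equation}\label{eq:orbit}
\smod N(n,m)\cong\Db(\md K\A_m)/\tau^n,
\end{equation}
where $\tau$ is the Auslander-Reiten translation and the orbit category is triangulated as in \cite{Ke}.

For algebraically closed $K$, \eqref{eq:orbit} is recorded in \cite[Theorem 1.1]{GJ}.
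The usual covering argument works over any field, as follows.
Let $S$ be the exact automorphism of $\Rep_m$ that moves representations one step along the line.
The almost split sequences of uniserial modules show that $S$ and $\tau$ agree on objects of $\underline{\Rep}_m$.
So $\tau^{-1}S$ is a standard autoequivalence of $\Db(\md K\A_m)$ fixing each indecomposable projective module, that is, the twist by an automorphism of $K\A_m$ fixing the vertices.
Such an automorphism is inner, whence $S\cong\tau$ as standard functors.
The push-down $\pi\colon\Rep_m\to\md N(n,m)$ is exact, dense and $S^n$-invariant, preserves projectives, and satisfies $\sHom(\pi X,\pi Y)=\bigoplus_{k}\sHom(X,S^{kn}Y)$.
It induces \eqref{eq:orbit} by the universal property of the orbit category \cite[Section 9]{Ke}.

\section{Perfect paths}\label{sec:paths}

\subsection{Overlaps}

Let $p$ and $q$ be non-zero non-trivial paths.
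An \emph{overlap of $p$ with $q$} is a triple $(a,x,b)$ of paths such that
\[
p=ax,\qquad q=xb,\qquad x\text{ is non-trivial},\qquad axb\neq0 .
\]
The paths $a$ and $b$ may be trivial, even simultaneously.
The first lemma is a version for cokernels of observations in \cite[Lemmas 2.3 and 3.5, Proposition 4.3]{CSZ}.

\begin{lemma}\label{lem:hom}
Let $p$ and $q$ be non-zero non-trivial paths.
\begin{enumerate}
\item The maps $C(q)\xrightarrow{a}C(p)$, where $(a,x,b)$ runs through the overlaps of $p$ with $q$, form a basis of $\sHom_\L(C(q),C(p))$.
\item The path $p$ is perfect if and only if $C(p)$ is Gorenstein-projective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A homomorphism $C(q)\to C(p)$ is an element of $C(p)e_{s(q)}$ annihilated by $q$.
Right multiplication by $q$ sends the basis paths that it does not annihilate to distinct basis paths.
Hence $\Hom_\L(C(q),C(p))$ has as a basis the paths $a$ from $s(p)$ to $s(q)$ with
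\begin{equation}\label{eq:basis}
a\notin p\L\quad\text{and}\quad aq\in p\L .
\end{equation}
A homomorphism factors through a projective module if and only if it lifts to $e_{s(p)}\L$, and $\Hom_\L(C(q),e_{s(p)}\L)$ is likewise spanned by the paths $a$ with $aq=0$.
So the paths in \eqref{eq:basis} with $aq\neq0$ form a basis of the stable Hom space.
These are the proper left divisors $a$ of $p$ such that $aq$ is non-zero and begins with $p$, and they correspond bijectively to the overlaps.

(2) The ``only if'' part is contained in Theorem \ref{thm:csz}.
The module $C(p)$ has simple top and is not projective.
If it is Gorenstein-projective, then $C(p)\cong C(p')$ for a perfect path $p'$ by the same theorem.
An isomorphism $C(p')\to C(p)$ does not map into the radical, so the trivial path satisfies \eqref{eq:basis} for $q=p'$.
Thus $p'\in p\L$.
Symmetrically $p\in p'\L$, and so $p=p'$.
\end{proof}

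The next lemma is the key step.
It takes the place of \cite[Lemma 2.1, Propositions 2.4 and 2.6]{HU}.

\begin{lemma}\label{lem:overlap}
Let $(a,x,b)$ be an overlap of a perfect path $p$ with a perfect path $q$.
Then $b$ is a left divisor of $\sigma(p)$, and each of $a$, $x$ and $b$ is trivial or perfect.
\end{lemma}

\begin{proof}
Since $b$ is shorter than $q$, (L) gives $b\,\sigma(q)\neq0$.
On the other hand $pb\,\sigma(q)=aq\,\sigma(q)=0$, so $b\,\sigma(q)$ begins with $\sigma(p)$ by (R).
As $pb\neq0$, the path $b$ does not begin with $\sigma(p)$.
Hence $\sigma(p)$ begins with $b$.

Consider the commutative diagram
\[
\xymatrix{
0\ar[r]&C(b)\ar[r]^-{x}\ar@{=}[d]&C(xb)\ar[r]\ar[d]^-{a}&C(x)\ar[r]\ar[d]^-{a}&0\\
0\ar[r]&C(b)\ar[r]^-{ax}&C(axb)\ar[r]&C(ax)\ar[r]&0
}
\]
whose unlabelled maps are the canonical ones.
Its rows are exact, and only injectivity needs a check.
A basis path $v$ of $C(b)$ does not begin with $b$, hence not with $\sigma(p)$, so $axv\neq0$ by (R).
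Therefore $xv$ and $axv$ are basis paths of $C(xb)$ and $C(axb)$.

As the left vertical map is the identity, the right square yields an exact sequence
\[
0\longrightarrow C(q)\longrightarrow C(x)\oplus C(axb)\longrightarrow C(p)\longrightarrow0 .
\]
Its end terms are Gorenstein-projective.
Hence so is $C(x)$, and so is the kernel $C(b)$ of the epimorphism $C(q)\to C(x)$.
By Lemma \ref{lem:hom}\,(2), $x$ is perfect and $b$ is trivial or perfect.
The assertion on $a$ is the assertion on $b$ for the reversed overlap in $\L^{\mathrm{op}}$.
\end{proof}

\subsection{Main result}

Following \cite{HU}, we call a perfect path \emph{co-elementary} if none of its proper left divisors is perfect.
Let $\Eco$ be the set of these paths.
Any path has at most one co-elementary left divisor.
Cancelling from the left, we see that
\begin{equation}\label{eq:unique}
\text{a path is a product of co-elementary paths in at most one way.}
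\end{equation}
A perfect path $p$ has exactly one co-elementary left divisor $h(p)$, namely its shortest perfect left divisor.
Define
\[
\nu\colon\Eco\to\Eco,\qquad \nu(r)=h(\sigma(r)).
\]
Since $s(\nu(r))=t(r)$, we can form the paths
\[
[r,k]=r\,\nu(r)\cdots\nu^{k-1}(r)\qquad(r\in\Eco,\ k\geq1).
\]

\begin{theorem}[{cf.~\cite[Theorem 2.15 and Lemma 3.4]{HU}}]\label{thm:paths}
The map $\nu$ is a permutation of $\Eco$, and there is a function $m\colon\Eco\to\Z_{>0}$, constant on the $\nu$-orbits, with the following properties.
The perfect paths are exactly the paths $[r,k]$ with $r\in\Eco$ and $1\leq k\leq m(r)$, and
\[
\sigma([r,k])=[\nu^k(r),\,m(r)+1-k].
\]
In particular, $[r,k]=0$ if and only if $k>m(r)$.
\end{theorem}

\begin{proof}
Let $p$ be perfect and write $p=rb$ with $r=h(p)$.
Then $(e_{s(r)},r,b)$ is an overlap of $r$ with $p$.
By Lemma \ref{lem:overlap}, either $b$ is trivial, or it is a perfect left divisor of $\sigma(r)$, in which case $h(b)=\nu(r)$.
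By induction on the length, $p=[r,k]$ for some $k$.
In particular, for each $r\in\Eco$ we may define $m(r)\geq1$ by $\sigma(r)=[\nu(r),m(r)]$.
Then $[r,m(r)+1]=r\,\sigma(r)=0$.

Thus a perfect path $p=[r,k]$ has $k\leq m(r)$.
The path $v=[\nu^k(r),m(r)+1-k]$ is a right divisor of $\sigma(r)$, so it is non-zero, and $pv=0$.
By (R),
\begin{equation}\label{eq:divides}
\sigma(p)\text{ is a left divisor of }[\nu^k(r),\,m(r)+1-k].
\end{equation}
Hence $h(\sigma(p))=\nu^k(r)$.
Every co-elementary path is of the form $\sigma(p)$, so $\nu$ is surjective and therefore a permutation.
From $[\nu(r),m(r)]\neq0$ we get $m(r)\leq m(\nu(r))$.
As the orbits are finite, $m$ is constant on each of them.

Now fix $r\in\Eco$, and write $m=m(r)$ and $r_i=\nu^{i-1}(r)$ for $i\in\Z$.
For all $i$, the pairs
\begin{equation}\label{eq:pairs}
(r_i,\ r_{i+1}\cdots r_{i+m})\quad\text{and}\quad(r_{i+1}\cdots r_{i+m},\ r_{i+m+1})
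\end{equation}
are perfect: the first by the definition of $m$, and the second by \eqref{eq:divides} for $p=\sigma(r_i)$, because $r_{i+m+1}$ is co-elementary.

Let $1\leq k\leq m$, and put $p=r_1\cdots r_k$ and $q=r_{k+1}\cdots r_{m+1}$.
By \eqref{eq:pairs}, these paths are non-zero and $pq=0$.
We check that $(p,q)$ is perfect.
Suppose that $v\neq0$ and $pv=0$.
Take the largest $i\in\{1,\dots,k\}$ with $r_i\cdots r_kv=0$.
Then $r_{i+1}\cdots r_kv$ is non-zero, so it begins with $r_{i+1}\cdots r_{i+m}$ by (R) for the first pair in \eqref{eq:pairs}.
As $i+m\geq m+1$, the path $v$ begins with $q$.
Dually, suppose that $u\neq0$ and $uq=0$, and take the least $j\in\{k+1,\dots,m+1\}$ with $ur_{k+1}\cdots r_j=0$.
By (L) for the second pair, $ur_{k+1}\cdots r_{j-1}$ ends with $r_{j-m}\cdots r_{j-1}$.
As $j-m\leq1$, the path $u$ ends with $p$.

So $([r,k],[\nu^k(r),m+1-k])$ is a perfect pair for all $r$ and $1\leq k\leq m$.
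Two such steps lead from $[r,k]$ to $[\nu^{m+1}(r),k]$.
Since $\nu$ has finite order, we eventually return to $[r,k]$, which is therefore perfect.
\end{proof}

\section{Realizing stable categories of Gorenstein-projective modules as stable module categories}\label{sec:main}

\subsection{Main result}

Let $\Orb(\L)$ be the set of $\nu$-orbits in $\Eco$.
For $\omega\in\Orb(\L)$ and $r\in\omega$, put
\[
n_\omega=|\omega|,\qquad m_\omega=m(r),\qquad c_\omega=[r,n_\omega],\qquad \G_\omega=N(n_\omega,m_\omega).
\]
The cycle $c_\omega$ of $Q$ is well defined up to rotation.
We regard $\G=\prod_\omega\G_\omega$ as a monomial algebra on the quiver $\Delta$ with vertex set $\Eco$ and arrows $\alpha_r\colon r\to\nu(r)$.

For a path $w$ of $\Delta$, let $\overline{w}$ be the path of $Q$ obtained by replacing each arrow $\alpha_r$ with $r$; for trivial paths, $\overline{e_r}=e_{s(r)}$.
In this notation, Theorem \ref{thm:paths} and \eqref{eq:unique} say:
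\begin{enumerate}
\item[(a)] $w=0$ in $\G$ if and only if $\overline{w}=0$ in $\L$;
\item[(b)] $w\mapsto\overline{w}$ is a bijection $\PP_\G\to\PP_\L$ that commutes with $\sigma$.
\end{enumerate}
Put
\[
M=\bigoplus_{r\in\Eco}M_r,\qquad M_r=e_{s(r)}\L .
\]
Let a path $w$ of $\Delta$ from $r$ to $r'$ act on $M$ as $M_{r'}\xrightarrow{\overline{w}}M_r$, and as zero on the other summands.
By (a), this makes $M$ a $\G$-$\L$-bimodule.

\begin{theorem}\label{thm:main}
For every monomial algebra $\L$, the functor $F=-\otimes_\G M$ is an exact functor $\md\G\to\Gproj\L$ and induces a triangle equivalence $\smod\G\to\sGproj\L$.
Consequently, there are triangle equivalences
\[
\sGproj\L\ \cong\prod_{\omega\in\Orb(\L)}\smod\G_\omega\ \cong\prod_{\omega\in\Orb(\L)}\Db(\md K\A_{m_\omega})/\tau^{n_\omega}.
\]
\end{theorem}

\begin{proof}
The functor $F$ sends $e_r\G$ to $e_{s(r)}\L$, and left multiplication by $w$ to left multiplication by $\overline{w}$.
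Being right exact, it sends $C_\G(w)$ to $C_\L(\overline{w})$.
For $w\in\PP_\G$, it takes the resolution \eqref{eq:res} of $C_\G(w)$ to that of $C_\L(\overline{w})$, by (b).
So $\Tor_1^\G(-,M)$ vanishes on all indecomposable $\G$-modules, and $F$ is exact.
By (b) and Theorem \ref{thm:csz}, $F$ takes values in $\Gproj\L$, and the induced triangle functor $\smod\G\to\sGproj\L$ is dense.

For full faithfulness, let $v,w\in\PP_\G$ and consider
\[
F\colon\sHom_\G(C_\G(w),C_\G(v))\longrightarrow\sHom_\L(C_\L(\overline{w}),C_\L(\overline{v})).
\]
By Lemma \ref{lem:hom}\,(1), applied to $\G$ and to $\L$, both spaces have bases indexed by overlaps.
If $(a,x,b)$ is an overlap of $v$ with $w$, then $(\overline{a},\overline{x},\overline{b})$ is an overlap of $\overline{v}$ with $\overline{w}$ by (a), and $F$ maps the one basis element to the other.
This map of bases is injective, since distinct left divisors $a$ of $v$ give paths $\overline{a}$ of distinct lengths.

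To see that it is surjective, let $(a',x',b')$ be an overlap of $\overline{v}$ with $\overline{w}$.
By Lemma \ref{lem:overlap} and Theorem \ref{thm:paths}, each of $a'$, $x'$, $b'$ is a possibly empty product of co-elementary paths.
By \eqref{eq:unique}, the factors of $a'$ followed by those of $x'$ label the arrows of $v$, and the factors of $x'$ followed by those of $b'$ label the arrows of $w$.
Hence $v=ax$ and $w=xb$ with $(\overline{a},\overline{x},\overline{b})=(a',x',b')$, and $axb\neq0$ by (a).

Thus $\smod\G\to\sGproj\L$ is an equivalence.
The last equivalence in the statement is \eqref{eq:orbit}.
\end{proof}

\subsection{The graded case}

Grade $\L$ by giving the vertices degree zero and the arrows arbitrary non-negative degrees.
Put $d_\omega=\deg c_\omega$.
For the grading by path length, $d_\omega=l(c_\omega)>0$.
We write $\mathcal{T}^{(d)}$ for the product of $d$ copies of a category $\mathcal{T}$.

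\begin{theorem}\label{thm:graded}
If $d_\omega>0$ for all $\omega\in\Orb(\L)$, then there is a triangle equivalence
\[
\sGproj^\Z\L\ \cong\prod_{\omega\in\Orb(\L)}\Db(\md K\A_{m_\omega})^{(d_\omega)}.
\]
\end{theorem}

\begin{proof}
Grade $\G$ by $\deg\alpha_r=\deg r$.
Then $M$ is a graded bimodule, so $F$ induces a triangle functor $\smod^\Z\G\to\sGproj^\Z\L$ commuting with degree shifts.
It is fully faithful by Theorem \ref{thm:main} and \eqref{eq:gradedhom}.
It is dense because, by Section \ref{sec:gp} and Theorem \ref{thm:csz}, each indecomposable object of $\sGproj^\Z\L$ is a shift of some $C_\L(\overline{w})=F(C_\G(w))$.

A graded $\G_\omega$-module is a representation of the quiver with vertex set $\omega\times\Z$ and arrows $(r,i)\to(\nu(r),i+\deg r)$ on which all paths of length $m_\omega+1$ vanish.
One turn around $\omega$ raises $i$ by $d_\omega$, so this quiver is a disjoint union of $d_\omega$ lines.
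Hence $\md^\Z\G_\omega\cong\Rep_{m_\omega}^{(d_\omega)}$, and \eqref{eq:happel} gives the result.
\end{proof}

\section{Comparison with underlying cycles}\label{sec:cycles}

Let $p$ be a perfect path with $\sigma^k(p)=p$ and $k\geq1$.
In \cite{HU}, its \emph{underlying cycle} is the shortest cycle of which $p\,\sigma(p)\cdots\sigma^{k-1}(p)$ is a power, and $\Cyc(\L)$ is the set of underlying cycles up to rotation.
An element $c\in\Cyc(\L)$ is written there as a product $r_1\cdots r_{|c|}$ of co-elementary paths, and $m_c$ counts the perfect paths beginning with $r_1$.
The formulas of \cite[Theorems 4.3 and 3.8]{HU} are those of Theorems \ref{thm:main} and \ref{thm:graded}, for the grading by path length, with $\Cyc(\L)$, $|c|$, $m_c$, $l(c)$ in place of $\Orb(\L)$, $n_\omega$, $m_\omega$, $d_\omega$.

\begin{proposition}\label{prop:compare}
Suppose that no $c_\omega$ is a proper power and that the cycles $c_\omega$ of distinct orbits are not rotations of one another.
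Then $\omega\mapsto c=c_\omega$ is a bijection $\Orb(\L)\to\Cyc(\L)$ with $|c|=n_\omega$ and $m_c=m_\omega$, so the two sets of formulas coincide.
In all other cases, the formula of \cite[Theorem 3.8]{HU} fails for $\L$.
\end{proposition}

\begin{proof}
Let $p=\overline{w}$ be perfect with $\sigma^k(p)=p$.
By (b), $w\,\sigma(w)\cdots\sigma^{k-1}(w)$ is a closed path in $\Delta$, so its image in $Q$ is a power of a rotation of some $c_\omega$.
Hence taking the primitive root of $c_\omega$ defines a surjection $\Orb(\L)\to\Cyc(\L)$.
Together with Theorem \ref{thm:paths}, this gives the first assertion.
In all other cases $\sum_{c}l(c)<\sum_\omega l(c_\omega)$.
By Theorem \ref{thm:graded}, the right-hand side is the number of indecomposable factors of the triangulated category $\sGproj^\Z\L$, whereas the formula in question predicts the left-hand side.
\end{proof}

Each of the two assumptions can fail, contrary to \cite[Proposition-Definition 2.16]{HU} and the first claim in its proof.

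\begin{example}\label{ex:four}
Let $Q$ be the quiver
\[
\xymatrix{
1\ar[r]^-{a_1}&2\ar[d]^-{a_2}&\\
4\ar[u]^-{a_4}&3\ar[l]^-{a_3}\ar[r]_-{b}&5
}
\]
and let $I$ be generated by $a_1a_2b$ and the four paths of length four on the square.
A path containing $b$ ends at a sink, so it is not perfect.
Thus a perfect path $p$ is one of the twelve paths of length $1$, $2$ or $3$ on the square, and $\sigma(p)$ is its complement in the square.
Condition (L) holds for all complementary pairs, since no arrow enters the square.
Condition (R) fails for $p=a_1,\,a_4a_1$ (take $v=a_2b$) and for $p=a_1a_2,\,a_4a_1a_2$ (take $v=b$).
After discarding these four paths and their complements, four paths remain, and they satisfy (R).
Hence
\[
\PP_\L=\Eco=\{a_2,\ a_3a_4a_1\}\sqcup\{a_4,\ a_1a_2a_3\}.
\]
There are two orbits, each with $n_\omega=2$, $m_\omega=1$ and $l(c_\omega)=4$, so
\[
\sGproj\L\cong(\smod N(2,1))^{(2)}\quad\text{and}\quad\sGproj^\Z\L\cong\Db(\md K)^{(8)}.
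\]
However, $\Cyc(\L)$ consists of the square $c$ alone, with $|c|=2$ and $m_c=1$ for either factorization.
The product in \cite[Theorem 4.3]{HU} thus has two indecomposable objects, while $\sGproj\L$ has four, already by Theorem \ref{thm:csz}.
\end{example}

\begin{example}
Let $Q$ have arrows $a_1\colon1\to2$, $a_2\colon2\to1$ and $b\colon1\to3$, and let $I$ be generated by $(a_1a_2)^2$, $(a_2a_1)^2$ and $a_1a_2b$.
As above, (R) rules out $a_1$, $a_2a_1$, $a_1a_2$ and $a_2a_1a_2$, and we find $\PP_\L=\Eco=\{a_2,\ a_1a_2a_1\}$.
There is one orbit, with $c_\omega=(a_2a_1)^2$, and $\sGproj^\Z\L\cong\Db(\md K)^{(4)}$.
The underlying cycle has length two, and none of its rotations is a product of co-elementary paths.
\end{example}

\begin{remark}
In Theorem \ref{thm:paths} the factors must follow one another under $\nu$, and this hypothesis should be added to \cite[Theorem 2.15\,(2)]{HU}.
For instance, take arrows $a\colon1\to2$, $b\colon2\to3$, $c\colon3\to2$, $d\colon2\to1$ with relations $ab$, $bc$, $cd$, $da$.
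The four arrows are co-elementary and form one orbit, but the non-zero product $ad$ is not perfect.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ASS}
I.~Assem, D.~Simson and A.~Skowro\'nski,
\emph{Elements of the representation theory of associative algebras. Vol.~1},
London Math. Soc. Stud. Texts 65, Cambridge University Press, 2006.

\bibitem{AB}
M.~Auslander and M.~Bridger,
\emph{Stable module theory},
Mem. Amer. Math. Soc. 94, 1969.

\bibitem{Bu}
R.-O.~Buchweitz,
\emph{Maximal Cohen--Macaulay modules and Tate cohomology},
Math. Surveys Monogr. 262, American Mathematical Society, 2021.

\bibitem{CSZ}
X.-W.~Chen, D.~Shen and G.~Zhou,
\emph{The Gorenstein-projective modules over a monomial algebra},
Proc. Roy. Soc. Edinburgh Sect. A 148 (2018), 1115--1134.

\bibitem{EJ}
E.~E.~Enochs and O.~M.~G.~Jenda,
\emph{Gorenstein injective and projective modules},
Math. Z. 220 (1995), 611--633.

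\bibitem{GG}
R.~Gordon and E.~L.~Green,
\emph{Graded Artin algebras},
J. Algebra 76 (1982), 111--137.

\bibitem{GJ}
B.~Grimeland and K.~M.~Jacobsen,
\emph{Realizing orbit categories as stable module categories -- a complete classification},
arXiv:1508.02970.

\bibitem{Ha}
D.~Happel,
\emph{Triangulated categories in the representation theory of finite-dimensional algebras},
London Math. Soc. Lecture Note Ser. 119, Cambridge University Press, 1988.

\bibitem{HU}
T.~Honma and S.~Usui,
\emph{The stable category of Gorenstein-projective modules over a monomial algebra},
arXiv:2407.04912.

\bibitem{Ka}
M.~Kalck,
\emph{Singularity categories of gentle algebras},
Bull. Lond. Math. Soc. 47 (2015), 65--74.

\bibitem{Ke}
B.~Keller,
\emph{On triangulated orbit categories},
Doc. Math. 10 (2005), 551--581.

\bibitem{LZ}
M.~Lu and B.~Zhu,
\emph{Singularity categories of Gorenstein monomial algebras},
J. Pure Appl. Algebra 225 (2021), 106651.

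\bibitem{Ri}
C.~M.~Ringel,
\emph{The Gorenstein projective modules for the Nakayama algebras.~I},
J. Algebra 385 (2013), 241--261.

\end{thebibliography}

\end{document}
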